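\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\PQSym{{\bf PQSym}}
\def\Park{{\rm Park}}
\def\PF{{\rm PF}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\pa{{\bf a}}
\def\pb{{\bf b}}
\def\pc{{\bf c}}
\def\PP{{\mathbb P}}

\title[Occupied spots and the internal product]%
{Occupied Spots and the Internal Product of Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Novelli and Thibon that the
lexicographic product of alphabets induces an associative internal product on
the Hopf algebra of parking functions. The parkization of a word is read off
from the spots occupied by its cars, and the cars of a product of two words
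stay within the product of the two sets of occupied spots.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Descent algebras of finite Coxeter groups go back to Solomon \cite{Sol}. For
symmetric groups, Gessel \cite{Ges} found that their multiplication is dual to
a substitution, namely the evaluation of a quasi-symmetric function on the
lexicographic product of two alphabets. Up to the order of the factors, this
multiplication is the internal product of noncommutative symmetric functions
\cite{NCSF1}.

Novelli and Thibon carried this construction over to parking functions. Their
Hopf algebra $\PQSym$ \cite{NT1} extends the Hopf algebra of permutations
\cite{MR,NCSF6}, the role of standardization being played by a recursive
algorithm called \emph{parkization}. The main theorem of \cite{NT2} asserts
that Gessel's substitution makes sense in $\PQSym^*$, and that it is dual to an
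associative multiplication of parking functions of the same length.

Since the lexicographic product is associative, the real task is to show that
the substitution takes its values in $\PQSym^*\otimes\PQSym^*$, with a result
independent of the alphabets. This amounts to the identity
\begin{equation}\label{key}
\Park(u\otimes v)=\Park\bigl(\Park(u)\otimes\Park(v)\bigr),
\end{equation}
where $u\otimes v$ is the word formed by the pairs $(u_i,v_i)$. It is not a
formal fact, because parkization depends on the gaps between the letters as
well as on their order, and it modifies these gaps.

The theorem is stated without proof in the arXiv version of \cite{NT2}, and the
construction is taken up again in \cite{NT3}.\footnote{We have not been able to
consult the journal version of \cite{NT2}, nor the part of \cite{NT3} devoted
to the internal product, so the comparison made here does not cover them.}
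The natural route to (\ref{key}) is to cut $u\otimes v$ into blocks according
to the letters of $u$, to check that the algorithm treats the blocks
separately, and then to prove that parkization is compatible with taking
subwords. This last property is established by Fl{\o}ystad
\cite[Section~9]{Flo}, who encodes words by filtrations and parkizes by passing
to a subfiltration. It also underlies the Hopf monoid of Lauve and Lazzeroni
\cite{LL}. Another description is due to Segovia \cite{Seg}: a word is encoded
by a sequence of prime parking functions and empty columns, and parkization
removes the empty columns.

In this note we prove (\ref{key}) directly from the parking process of Konheim
and Weiss \cite{KW}. Let $S(w)$ be the set of spots occupied by cars whose
preferences are the letters of $w$. Then $\Park(w)$ is the list of the ranks of
these letters in $S(w)$. This first step should be regarded as a reformulation
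of the descriptions of \cite{Flo,Seg}. Our point is that it reduces the whole
theorem to the inclusion
\begin{equation}
S(u\otimes v)\subseteq S(u)\times S(v),
\end{equation}
a variant of the folklore fact that removing cars can only free spots, whose
proof takes a few lines. No sorting, prime factorization or decomposition into
blocks is needed, and the compatibility with subwords comes out as a
consequence. The proofs use no result from the papers cited above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parking functions and parkization}

Let $\PP=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For a word
$w=w_1\cdots w_n$ over $\PP$, let $d(w)$ be the least $k\ge1$ such that fewer
than $k$ indices $i$ satisfy $w_i\le k$. Then $d(w)\le n+1$, and $w$ is a
\emph{parking function} when equality holds. We write $\PF_n$ for the set of
parking functions of length $n$.

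The \emph{parkization} algorithm of \cite{NT1,NT2} sets $\Park(w)=w$ if
$d(w)=n+1$. If $d(w)\le n$, some letters exceed $d(w)$. One subtracts $1$ from
each of them to get a word $w'$ with a smaller sum of letters, and sets
$\Park(w)=\Park(w')$.

\smallskip
By an \emph{alphabet} we mean a nonempty totally ordered set $A$ in which every
letter $x$ has an immediate successor, written $x+1$. Think of $A$ as a one-way
street, and of a word $w\in A^n$ as the preferences of $n$ cars arriving in
turn. Car $i$ parks at the spot
\begin{equation}\label{rule}
s_i=\min\bigl\{x\in A \;:\; x\ge w_i,\ x\notin\{s_1,\ldots,s_{i-1}\}\bigr\},
\end{equation}
which exists and is one of $w_i,w_i+1,\ldots,w_i+(i-1)$. Let
$S(w)=\{s_1,\ldots,s_n\}$ be the set of the $n$ \emph{occupied spots}. A car
never drives past a free spot, that is,
\begin{equation}\label{path}
w_i\le x\le s_i \quad\Longrightarrow\quad x\in\{s_1,\ldots,s_i\}.
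\end{equation}
In particular, all the letters of $w$ belong to $S(w)$.

For a finite set $C\subset A$, the \emph{rank} $r_C$ is the increasing
bijection from $C$ to $\{1,\ldots,|C|\}$. We apply it to words letter by
letter, and define
\begin{equation}
\overline{w}=r_{S(w)}(w).
\end{equation}
For example, the cars of $w=(3,5,1,1,11,8,8,2)$ park at $3,5,1,2,11,8,9,4$.
Hence $S(w)=\{1,2,3,4,5,8,9,11\}$ and $\overline{w}=(3,5,1,1,8,6,6,2)$.

\smallskip
Empty spots can be deleted from the street at will.

\begin{lemma}\label{delete}
If $C\subset A$ is finite and contains $S(w)$, then
$\overline{r_C(w)}=\overline{w}$.
\end{lemma}

\begin{proof}
The minimum in (\ref{rule}) lies in $C$, so it does not change when $x$ is
restricted to $C$. As $r_C$ is an order isomorphism from $C$ onto an initial
segment of $\PP$, it follows by induction on $i$ that car $i$ of the word
$r_C(w)$ parks at $r_C(s_i)$. Thus $S(r_C(w))=r_C(S(w))$, and the rank of
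$r_C(w_i)$ in this set is the rank of $w_i$ in $S(w)$.
\end{proof}

The algorithm deletes them one at a time.

\begin{proposition}\label{same}
For every word $w$ over $\PP$, one has $\Park(w)=\overline{w}$.
\end{proposition}

\begin{proof}
Let $e$ be the first empty spot. For $k<e$, the $k$ cars parked in $[k]$ have
$w_i\le k$. By (\ref{path}), a car with $w_i\le e$ has $s_i<e$, so there are
fewer than $e$ such cars. Therefore $d(w)=e$.

If $e=n+1$, then $S(w)=[n]$ and $\overline{w}=w=\Park(w)$. Otherwise,
$w'=r_C(w)$ for $C=[\max S(w)]\setminus\{e\}$. Lemma~\ref{delete} and induction
on the sum of the letters give
$\overline{w}=\overline{w'}=\Park(w')=\Park(w)$.
\end{proof}

From now on, we write $\Park(w)=\overline{w}$ over any alphabet. This word is
always a parking function, since Lemma~\ref{delete} with $C=S(w)$ shows that it
is its own parkization.

\begin{remark}
In \cite{NT2}, parkization is used over arbitrary alphabets, but the algorithm
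is written out only for integers. Our definition is what the algorithm returns
when infinite gaps are treated as large finite ones. Indeed, let $z\in\PP^n$ be
any word such that, for $w_i\le w_j$, one has $z_j-z_i=m$ if $w_j=w_i+m$, and
$z_j-z_i\ge n$ if there is no such integer $m$. The sets $C=\{w_i+k\}$ and
$D=\{z_i+k\}$, where $i\in[n]$ and $0\le k<n$, contain $S(w)$ and $S(z)$
respectively, and $w_i+k\mapsto z_i+k$ is an increasing bijection between them.
So $r_C(w)=r_D(z)$, and Lemma~\ref{delete} gives
$\overline{w}=\overline{z}=\Park(z)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomial realization of $\PQSym^*$}

Only the linear structure of $\PQSym$ will be needed. Its component $\PQSym_n$
has a basis $(\F_\pa)$ indexed by $\PF_n$, and $(\G_\pa)$ denotes the dual
basis of $\PQSym_n^*$. Following \cite{NT2}, one realizes $\G_\pa$ over an
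alphabet $A$ of noncommuting variables as the formal sum
\begin{equation}
\G_\pa(A)=\sum_{w\in A^n,\ \Park(w)=\pa}w\,.
\end{equation}
For example,
\begin{equation}
\G_{112}(A)=\sum_{y=x+1}xxy\,,\qquad \G_{113}(A)=\sum_{y>x+1}xxy\,.
\end{equation}

These sums have disjoint supports. None of them is zero, because $A$ contains
an interval $\{x,x+1,\ldots\}$ isomorphic to $\PP$, and hence a copy of each
parking function. They are therefore linearly independent. For the same reason,
if $A'$ and $A''$ are two disjoint alphabets commuting with each other, the
products $\G_{\pa'}(A')\G_{\pa''}(A'')$ are linearly independent, and we may
identify them with the tensors $\G_{\pa'}\otimes\G_{\pa''}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The internal product}

Let $A'$ and $A''$ be any two alphabets, not necessarily isomorphic. Their
product $A'A''$ is the set $A'\times A''$, ordered by $(x,y)<(x',y')$ if $x<x'$,
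or if $x=x'$ and $y<y'$. It is an alphabet, the successor of $(x,y)$ being
$(x,y+1)$. Its words of length $n$ are the
\begin{equation}
u\otimes v=(u_1,v_1)\cdots(u_n,v_n),\qquad u\in (A')^n,\ v\in (A'')^n.
\end{equation}
In $\G_\pa(A'A'')$, such a word is read as the product $uv$ of two words in
mutually commuting alphabets. We can now state the theorem.

\begin{theorem}[Novelli--Thibon \cite{NT2}]\label{main}
For every $n$, the substitution $\delta(\G_\pa)=\G_\pa(A'A'')$ is a well
defined coassociative coproduct on $\PQSym_n^*$, given by
\begin{equation}\label{coprod}
\delta(\G_\pa)=
\sum_{\substack{\pa',\pa''\in\PF_n\\ \Park(\pa'\otimes\pa'')=\pa}}
\G_{\pa'}\otimes\G_{\pa''}\,.
\end{equation}
Its dual is the associative product on $\PQSym_n$ given by
\begin{equation}\label{prod}
\F_{\pa'}*\F_{\pa''}=\F_{\Park(\pa'\otimes\pa'')}\,.
\end{equation}
\end{theorem}

The proof rests on the following lemma.

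\begin{lemma}\label{grid}
For words $u$ and $v$ of the same length,
$S(u\otimes v)\subseteq S(u)\times S(v)$.
\end{lemma}

\begin{proof}
Let $s_i$ and $t_i$ be the spots taken by car $i$ for the words $v$ and
$u\otimes v$ respectively. Since $u_i\in S(u)$, it is enough to show, by
induction on $i$, that
\begin{equation}
t_i\in\{u_i\}\times\{s_1,\ldots,s_i\}.
\end{equation}
By the induction hypothesis, none of $t_1,\ldots,t_{i-1}$ has second coordinate
$s_i$. So the spot $(u_i,s_i)$ is free when car $i$ arrives, whence
$(u_i,v_i)\le t_i\le(u_i,s_i)$. This means that $t_i=(u_i,y)$ with
$v_i\le y\le s_i$, and (\ref{path}) gives $y\in\{s_1,\ldots,s_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ and $v$ be words of length $n$ over any two alphabets, and let
$\pa'=\Park(u)$ and $\pa''=\Park(v)$. The set $C=S(u)\times S(v)$ is an
$n\times n$ grid, ordered row by row, in which $(u_i,v_i)$ lies in row $a'_i$
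and column $a''_i$. Its rank in $C$ is therefore $n(a'_i-1)+a''_i$. By
Lemmas~\ref{grid} and~\ref{delete},
\begin{equation}\label{explicit}
\Park(u\otimes v)=
\Park\bigl(n(a'_1-1)+a''_1,\ \ldots,\ n(a'_n-1)+a''_n\bigr).
\end{equation}
The right-hand side depends only on $\pa'$ and $\pa''$. As these words are
their own parkizations, it does not change when $(u,v)$ is replaced by
$(\pa',\pa'')$. This proves (\ref{key}).

Now group the words $u\otimes v$ according to the pair $(\Park(u),\Park(v))$.
By (\ref{key}),
\begin{equation}
\G_\pa(A'A'')=\sum_{\Park(u\otimes v)=\pa}uv
=\sum_{\Park(\pa'\otimes\pa'')=\pa}\G_{\pa'}(A')\,\G_{\pa''}(A'')\,.
\end{equation}
So $\delta$ is well defined and given by (\ref{coprod}), and its transpose is
(\ref{prod}).

Finally, let $\pa,\pb,\pc\in\PF_n$. The alphabets $(\PP\PP)\PP$ and
$\PP(\PP\PP)$ are the same ordered set of triples. Applying (\ref{key}) to the
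pairs $(\pa\otimes\pb,\pc)$ and $(\pa,\pb\otimes\pc)$, we get
\begin{equation}
\Park\bigl(\Park(\pa\otimes\pb)\otimes\pc\bigr)
=\Park(\pa\otimes\pb\otimes\pc)
=\Park\bigl(\pa\otimes\Park(\pb\otimes\pc)\bigr).
\end{equation}
Hence $*$ is associative, and by transposition $\delta$ is coassociative.
\end{proof}

\begin{example}
Let $u=7222$ and $v=5955$. Then $S(u)=\{2,3,4,7\}$ and $S(v)=\{5,6,7,9\}$, so
that $\Park(u)=4111$ and $\Park(v)=1411$. The cars $1,2,3,4$ of $u\otimes v$
park in the grid as follows:
\begin{equation}
\begin{array}{c|cccc}
  & 5 & 6 & 7 & 9\\ \hline
2 & {\bf 3} & {\bf 4} & \cdot & {\bf 2}\\
3 & \cdot & \cdot & \cdot & \cdot\\
4 & \cdot & \cdot & \cdot & \cdot\\
7 & {\bf 1} & \cdot & \cdot & \cdot
\end{array}
\end{equation}
Their preferences have ranks $(13,4,1,1)$ in the grid, and ranks $(4,3,1,1)$
among the occupied spots. Thus $\F_{4111}*\F_{1411}=\F_{4311}$.
\end{example}

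\begin{example}
For $\pa'=31143231$ and $\pa''=23571713$, the integer word in (\ref{explicit})
is $(18,3,5,31,17,15,17,3)$. Its cars occupy $\{3,4,5,15,17,18,19,31\}$, and we
recover the value given in \cite{NT2},
\begin{equation}
\F_{31143231}*\F_{23571713}=\F_{61385451}\,.
\end{equation}
\end{example}

\begin{remark}
The compatibility with subwords is a special case of (\ref{key}). For
$I\subseteq[n]$, let $v|_I$ be the subword of $v$ on the positions in $I$, and
put $u_i=1$ for $i\in I$ and $u_i=2$ otherwise. The cars of $u\otimes v$ indexed
by $I$ are alone in the first row, so that $\Park(u\otimes v)|_I=\Park(v|_I)$.
By (\ref{key}), the left-hand side does not change when $v$ is replaced by
$\Park(v)$. Therefore
\begin{equation}
\Park(v|_I)=\Park\bigl(\Park(v)|_I\bigr).
\end{equation}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
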